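\documentclass[preprint,10pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pb}{\bar\Phi}

\begin{document}
\begin{frontmatter}

\title{Step up tests with an empirical null distribution:\\ finite sample FDR control and oracle power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ independent normal scores with an unknown common variance, where the scores of the true null hypotheses share an unknown mean. This is a basic form of Efron's empirical null problem. We construct an explicit step up test which learns the null distribution from the scores under test. Its false discovery rate (FDR) is at most $\alpha$ for every $n$ and all effect sizes, provided that a prescribed fraction of the hypotheses, for instance one half, is true. Whenever the number $n_1$ of false hypotheses is $o(n)$, the test is asymptotically equivalent to the Benjamini Hochberg test of an oracle who knows the null distribution. For general alternatives such an equivalence is known to require $n_1=o(n/\log n)$. If only the variance is unknown, we also prove finite sample FDR control for the Benjamini Hochberg test with median standardized scores and exactly calibrated $p$-values, without any restriction on $n_1$.
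\end{abstract}

\end{frontmatter}

\section{Introduction}

The step up test of \cite{BH} controls the false discovery rate (FDR) when the null distribution of the test statistics is known. \cite{Efron} pointed out that the bulk of the scores in a large study is often shifted, or more widely spread than theory predicts. He proposed to estimate the mean and the variance of a normal \emph{empirical null} from the scores themselves. Genomic control, cf.\ \cite{DR}, and the analysis of unreplicated factorial experiments, cf.\ \cite{Lenth}, do the same for the variance alone. The estimates are contaminated by the false hypotheses and make the $p$-values dependent. Hence, the usual proofs of FDR control do not apply.

Estimators of the null parameters have been studied by \cite{JC}, \cite{CJ} and \cite{KG}. Asymptotic FDR control of plug-in tests was obtained by \cite{CDRV} for one-sided alternatives. The closest earlier work is \cite{RV}. They allow arbitrary alternatives and show that the oracle test, which knows both null parameters, can be mimicked asymptotically if and only if the number of false hypotheses is $n_1=o(n/\log n)$. For a known mean and an unknown variance, \cite{Voss} gave valid inference for single effects, and \cite{TBS} examined the FDR by simulation. The available finite sample FDR results use additional information. This is either a separate sample from the null distribution, cf.\ \cite{Bates}, or a known centre of symmetry with alternatives on one side, cf.\ \cite{BC} and \cite{AC}.

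To our knowledge the following problem has remained open, even for normal alternatives. \emph{Is there a test which knows neither the null mean, nor the variance, nor the sparsity, which controls the FDR for every $n$, and which is asymptotically as powerful as the oracle?} We construct such a test for the normal means model, and its power statement covers the whole sparse range $n_1=o(n)$.

Our starting point is the method of \cite{HJ}. They separate an estimation region from a rejection region and observe that an estimator does not disturb the FDR calculation as long as it is blind to the positions of the rejected observations. Local estimators may then even be selected by the data. They estimate the number of true hypotheses for a known null distribution. We use the principle to estimate the null distribution itself, and we let the estimation region grow up to the rejection threshold. The null tail then has to be extrapolated over a short distance only, which is why no information about the sparsity is needed.

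Section \ref{SecPre} contains the model and Section \ref{SecCond} a general condition for FDR control. Section \ref{SecStat} treats an unknown variance with a fixed estimation region. The main test is introduced in Section \ref{SecDyn} and compared with the oracle in Section \ref{SecOracle}. Section \ref{SecConv} shows that two of our assumptions cannot be dropped. The proofs are collected in Section \ref{SecProofs}.

\section{Preliminaries}\label{SecPre}

The {\bf Empirical Null (EN) Model} consists of $n\ge2$ independent scores
\begin{equation}
 Z_i\sim N(\theta+\sigma\mu_i,\sigma^2),\qquad i=1,\ldots,n,
\end{equation}
with unknown $\theta\in\mathbb R$, $\sigma>0$ and $\mu_1,\ldots,\mu_n\in\mathbb R$. The hypothesis $\mathcal H_i$ is true if $\mu_i=0$. There are $n_0\ge1$ true and $n_1=n-n_0$ false hypotheses. We write $Y_1>\ldots>Y_n$ for the ordered scores and
$$H(x)=\frac1n\sum_{i=1}^nP(Z_i\le x)$$
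for their average distribution function.

For numbers $p_1,\ldots,p_n\in[0,\infty]$ the Benjamini Hochberg (BH) test at level $a$ rejects the $\mathcal H_i$ with $p_i\le aR/n$, where
$$R=\max\big\{r\ge0:\#\{i:p_i\le ar/n\}\ge r\big\}$$
is the number of rejections. If $V$ of them are true hypotheses, then $FDR=E(V/(R\vee1))$. Throughout, $0<\alpha<1$ is the desired level.

Let $\varphi$, $\Phi$ and $\Pb=1-\Phi$ refer to the standard normal distribution. The hazard rate $h=\varphi/\Pb$ is convex with $0<h'<1$, cf.\ \cite{Sampford}. We often use
\begin{equation}\label{haz}
 \frac{\Pb(x)}{\Pb(y)}=\exp\int_x^yh(u)\,du,\qquad x<h(x)<x+1\ \mbox{ for }x\ge0.
\end{equation}
In particular, $\Pb(x+d)/\Pb(x)$ is non-increasing in $x$ for $d\ge0$.

\section{FDR control of tests with estimated null tails}\label{SecCond}

Fix an integer $1\le k\le n/2$. The central scores $Y_k,\ldots,Y_{n+1-k}$ are never rejected. We call $Y_2,\ldots,Y_k$ the right \emph{anchors}. To each of them we attach a function
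$$v_m^+:(Y_m,\infty)\to[0,\infty],\qquad 2\le m\le k,$$
which estimates the expected number of true scores above its argument. We require that
\begin{itemize}
\item[(A)] $v_m^+$ is non-increasing and depends on the data only through $Y_m,\ldots,Y_{n+1-k}$, in a measurable way.
\end{itemize}
The left anchors $Y_{n+1-m}$ and functions $v_m^-$ on $(-\infty,Y_{n+1-m})$ are obtained by applying the same rule to $-Z_1,\ldots,-Z_n$. Each score selects the most favourable anchor between itself and the centre:
\begin{equation}\label{phat}
 \hat p_i=\frac2n\min\Big(\{v_m^+(Z_i):Y_m<Z_i\}\cup\{v_m^-(Z_i):Y_{n+1-m}>Z_i\}\Big),
\end{equation}
with $\min\emptyset=\infty$.

\begin{theorem}\label{ThCond}
Consider the EN Model and assume (A). Let $A$ be an event on which
\begin{equation}\label{dom}
 v_m^\pm(y)\ge n_0\,\Pb\Big(\pm\frac{y-\theta}{\sigma}\Big)
\end{equation}
holds for both signs, all $m$ and all $y$ in the respective domains. Then the BH test at level $a$ based on (\ref{phat}) has $FDR\le a+P(A^c)$.
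\end{theorem}

Spending a part of the level on a confidence statement for nuisance parameters goes back to \cite{BB}. For the FDR this alone is not enough, since rejecting fewer hypotheses may raise the proportion of false rejections. Condition (A) closes this gap. It is the counterpart of the tail measurability in \cite{HJ}.

\section{Stationary approach}\label{SecStat}

If only the variance is unknown, then a fixed estimation region suffices and no part of the level has to be spent. Let $\theta=0$, fix $1\le\ell\le n-1$ and let $S$ be the $\ell$-th smallest of $|Z_1|,\ldots,|Z_n|$. The choice $\ell=\lceil n/2\rceil$ gives the median. Let $S_0$ be the $\ell$-th smallest absolute value of $n-1$ independent standard normal variables and put
\begin{equation}\label{pstat}
 G(x)=E\big(2\Pb(xS_0)\big),\qquad
 p_i=\begin{cases}G(|Z_i|/S),&|Z_i|>S,\\ 1,&\mbox{otherwise.}\end{cases}
\end{equation}
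The function $G$ is a one-dimensional integral and takes the place of Student's tail probability.

\begin{theorem}\label{ThStat}
Consider the EN Model with $\theta=0$. The BH test at level $\alpha$ based on (\ref{pstat}) has
$$FDR\le\frac{n_0}{n}\,\alpha$$
for all $n,\ell,\sigma$ and $\mu_1,\ldots,\mu_n$. More generally, the independent false scores may have any distributions under which $|Z_i|/\sigma$ has a non-decreasing density with respect to the half normal distribution.
\end{theorem}

The normal alternatives are of this kind, with density $w\mapsto e^{-\mu_i^2/2}\cosh(\mu_iw)$. That each single $p_i$ is valid follows from the stochastic ordering argument used by \cite{Voss}. The content of Theorem \ref{ThStat} is that the dependence caused by the contaminated estimator $S$ does no harm either.

\section{Dynamic approach}\label{SecDyn}

Now both $\theta$ and $\sigma$ are unknown. We assume $n_0\ge\kappa n$ for a given $0<\kappa<1$, for instance $\kappa=1/2$. The variance is bounded with the help of the classical fact that a location mixture of normal distributions is more dispersed than its components.

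\begin{lemma}\label{LemSpread}
For $x<y$ we have $\Phi^{-1}(H(y))-\Phi^{-1}(H(x))\le(y-x)/\sigma$.
\end{lemma}

Choose $0<\gamma<\alpha$ and let
$$k=\lceil n/4\rceil,\qquad q=\frac kn+\sqrt{\frac{\log(4/\gamma)}{2n}},\qquad
\hat\sigma=\frac{Y_k-Y_{n+1-k}}{2\,\Pb^{-1}(q)},$$
where $\hat\sigma=\infty$ if $q\ge1/2$. The mean is not estimated directly. Fewer than $m$ true scores exceed the anchor $Y_m$, and at least $\kappa n$ scores are true. Thus, $Y_m$ must lie far in the null tail when $m$ is small. With $L=\log(4n/\gamma)$ we put
\begin{equation}\label{vm}
\begin{gathered}
 b_m=m+\sqrt{2mL}+2L,\qquad s_m=\Pb^{-1}\Big(\frac{b_m}{\kappa n}\Big),\\
 v_m^+(y)=\kappa n\,\Pb\Big(s_m+\frac{y-Y_m}{\hat\sigma}\Big)
\end{gathered}
\end{equation}
if $b_m<\kappa n$, and $v_m^+=\infty$ otherwise. The \emph{dynamic test} is the BH test at level $\alpha-\gamma$ based on (\ref{phat}) and (\ref{vm}).

\begin{theorem}\label{ThDyn}
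Consider the EN Model with $n_0\ge\kappa n$. The dynamic test has $FDR\le\alpha$ for all $n,\theta,\sigma$ and $\mu_1,\ldots,\mu_n$.
\end{theorem}

\begin{remark}
For $j<k$ the score $Y_j$ receives the value
$$2\kappa\,\Pb\Big(\frac{Y_j}{\hat\sigma}+\max_m\Big(s_m-\frac{Y_m}{\hat\sigma}\Big)\Big),$$
where $m$ runs over $j<m\le k$ with $b_m<\kappa n$. Hence, the test only needs sorting and a running maximum. The constants in $q$ and $b_m$ are chosen for simple proofs and are conservative for small $n$.
\end{remark}

\section{Comparison with the oracle}\label{SecOracle}

Let $\mathcal O(\beta)$ be the rejection set of the BH test at level $\beta$ with the oracle $p$-values $p_i^*=2\Pb(|Z_i-\theta|/\sigma)$. In the next theorem all parameters of the model may depend on $n$, whereas $\alpha$ and $\kappa$ are fixed.

\begin{theorem}\label{ThOracle}
Consider any sequence of EN Models with $n_1/n\to0$ and let $0<\beta<\alpha<\beta'<1$.\\
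(a) The rejection set $\mathcal D$ of the dynamic test with $\gamma=\alpha/n$ satisfies
\begin{equation}\label{sandwich}
 P\big(\mathcal O(\beta)\subset\mathcal D\subset\mathcal O(\beta')\big)\to1 .
\end{equation}
(b) If $\theta=0$, then the test of Theorem \ref{ThStat} with $\ell=\lceil n/2\rceil$ rejects all of $\mathcal O(\beta)$ with probability tending to one.
\end{theorem}

\begin{remark}
(a) The logarithm in the boundary of \cite{RV} appears because a relative error $\delta$ in $\sigma$ changes the tail probability at $t$ by a factor of about $\exp(\delta t^2)$, and $t^2$ may be of order $\log n$. For normal alternatives these two quantities are linked. Effects which bias $\hat\sigma$ also produce rejections and thereby lower the threshold $t$. Lemma \ref{LemThreshold} below makes this precise.\\
(b) No assumption on the sizes or signs of the effects is made. If $n_1/n$ stays bounded away from zero, then Theorems \ref{ThStat} and \ref{ThDyn} remain valid under their stated assumptions, but we do not claim (\ref{sandwich}).
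\end{remark}

\section{Converse results}\label{SecConv}

Some lower bound on $n_0$ is needed when $\theta$ is unknown. Moreover, the range $n_1=o(n)$ does not extend to the larger class of alternatives in Theorem \ref{ThStat}. The second statement is an instance of the indistinguishability argument of \cite{RV} and is included for comparison.

\begin{theorem}\label{ThConv}
(a) Let $\alpha<1/3$. No sequence of tests with $FDR\le\alpha$ in all EN Models with $n_0\ge1$ has the property stated in Theorem \ref{ThOracle}(a).\\
(b) Let $\tau=\tau_n\downarrow1$ with $(\tau-1)\log n\to\infty$. Let each hypothesis be true with probability $1/\tau$, independently. True scores are standard normal and false scores have the density
$$x\mapsto\frac{\varphi(x/\tau)-\varphi(x)}{\tau-1},$$
whose ratio to $\varphi$ increases in $|x|$. Then $P(\mathcal O(\beta)\ne\emptyset)\to1$ for each $0<\beta<1$. In contrast, a test with $FDR\le\alpha$ for $n_0=n$, $\theta=0$ and all $\sigma$ makes a rejection with probability at most $\alpha$.
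\end{theorem}

\section{Proofs}\label{SecProofs}

{\sc Proof of Theorem \ref{ThCond}.}
Let $R^{i,+}\ge1$ be the number of rejections when $Z_i$ is replaced by $+\infty$ and $\hat p_i$ by zero. It is a function of $(Z_j)_{j\ne i}$.

Suppose that $\mathcal H_i$ is rejected through a right anchor, that is, $Y_m<Z_i$ and $v_m^+(Z_i)\le aR/2$ for some $m\le k$. We claim that $R^{i,+}=R$. The replacement does not change the order statistics below $Z_i$. By (A) it changes neither the functions attached to right anchors below $Z_i$ nor any of the $v^-_l$. Hence, $\hat p_j$ is unchanged whenever $Z_j<Z_i$. For $Z_j\ge Z_i$ the anchor $Y_m$ and the monotonicity of $v_m^+$ give $\hat p_j\le aR/n$, both before and after the replacement. Thus, $\#\{j:\hat p_j\le ar/n\}$ is unchanged for all $r\ge R$, which proves the claim.

For a true hypothesis, $U_i=\Pb((Z_i-\theta)/\sigma)$ is uniform and independent of $R^{i,+}$. On $A$ a rejection through a right anchor implies $n_0U_i\le aR^{i,+}/2$. The contribution of this event to the FDR is at most
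$$E\left(\frac{1\{n_0U_i\le aR^{i,+}/2\}}{R^{i,+}}\right)\le\frac a{2n_0}.$$
The same holds on the left. We sum over both sides and all true hypotheses and use $V/(R\vee1)\le1$ on $A^c$. \hfill$\square$

\bigskip
For the stationary approach let $f$ and $\bar F=2\Pb$ be the density and the survival function of the half normal distribution. We write $F_a$ for this distribution conditioned on $(a,\infty)$.

\begin{lemma}\label{LemTrunc}
Let $W_j\sim F_{a_j}$, $j=1,\ldots,N$, be independent with $0\le a_1\le\ldots\le a_N$. Given that the $\ell$-th smallest of them equals $s$, the $N-\ell$ larger ones are distributed like the order statistics of independent variables with distributions $F_{a_j\vee s}$, $j>\ell$.
\end{lemma}

{\sc Proof.}
Put $C(w)=\#\{j:a_j<w\}$. For $w_1<\ldots<w_N$ we count the assignments of distinct indices $j$ to the $w_l$ with $a_j<w_l$, starting with $w_1$. There are $\prod_l(C(w_l)-l+1)_+$ of them. Therefore, the order statistics have a density proportional to
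\begin{equation}\label{dens}
\prod_{l=1}^Nf(w_l)\,(C(w_l)-l+1)_+ .
\end{equation}
If it is positive and $w_\ell=s$, then $a_1,\ldots,a_\ell<s$. For $w>s$ we obtain $C(w)-\ell=\#\{j>\ell:a_j\vee s<w\}$. Hence, the factors with $l>\ell$ are exactly (\ref{dens}) for the $N-\ell$ truncation points $a_j\vee s$, $j>\ell$. \hfill$\square$

\bigskip
{\sc Proof of Theorem \ref{ThStat}.}
We may assume $\sigma=1$. A non-decreasing density of $|Z_j|$ with respect to $f$ equals $w\mapsto\nu([0,w))$ almost everywhere for some measure $\nu$. The distribution of $|Z_j|$ is then the mixture $\int F_a\,\bar F(a)\,\nu(da)$. After conditioning on the independent mixing variables we may assume $|Z_j|\sim F_{a_j}$, with $a_j=0$ for true hypotheses.

Fix a true hypothesis $i$. Let $S'$ be the $\ell$-th smallest of $|Z_j|$, $j\ne i$, and let $R'$ be the number of rejections for $|Z_i|=\infty$. Define $x_1>\ldots>x_n>0$ by $G(x_r)=\alpha r/n$. If $\mathcal H_i$ is rejected, then $|Z_i|>S$. Moving $|Z_i|$ to infinity then changes neither $S$ nor the other $p$-values, so that $S=S'$, $R=R'$ and $|Z_i|\ge x_{R'}S'$. Since $Z_i$ is independent of $(S',R')$, its contribution to the FDR is at most
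\begin{equation}\label{contrib}
 E\left(\frac{\bar F(x_{R'}S')}{R'}\right)=\frac\alpha n\,E\left(\frac{\bar F(x_{R'}S')}{G(x_{R'})}\right)\le\frac\alpha n\,E\big(g_{R'}(S')\big),
\end{equation}
where $g_r(s)=\bar F(x_rs)/E(\bar F(x_rS'))$. The inequality holds because $S'$ is stochastically larger than $S_0$.

For each $a\ge0$ the function $u\mapsto-\log\bar F(a\vee e^u)$ is convex, since $wh(w)$ is increasing. Consequently,
\begin{equation}\label{ratio}
 s\mapsto\frac{\bar F(a\vee xs)}{\bar F(a\vee s)}\quad\mbox{is non-increasing for all }x\ge1.
\end{equation}
This has two consequences.

(I) The ratio in (\ref{ratio}) equals $P(W/s>x)$ for $W\sim F_{a\vee s}$. Moreover, $R'$ is a symmetric non-decreasing function of the ratios $|Z_j|/S'>1$, $j\neq i$. By Lemma \ref{LemTrunc}, $c_r(s)=P(R'\le r\mid S'=s)$ is non-decreasing in $s$.

(II) The case $a=0$ shows that $g_r/g_{r+1}$ is non-increasing. Thus, $g_r-g_{r+1}$ changes its sign at most once, from plus to minus. Since it has mean zero, (I) yields $E((g_r-g_{r+1})(S')\,c_r(S'))\le0$.

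A summation by parts, as in \cite{BY}, now gives
$$E\big(g_{R'}(S')\big)=E\big(g_n(S')\big)+\sum_{r=1}^{n-1}E\big((g_r-g_{r+1})(S')\,c_r(S')\big)\le1 .$$
It remains to sum (\ref{contrib}) over the true hypotheses. \hfill$\square$

\bigskip
{\sc Proof of Lemma \ref{LemSpread}.}
Let $d=(y-x)/\sigma$. The function $\psi(u)=\Phi(\Phi^{-1}(u)+d)$ has the decreasing derivative $\exp(-d\,\Phi^{-1}(u)-d^2/2)$ and is concave. Since $P(Z_i\le y)=\psi(P(Z_i\le x))$ for each $i$, Jensen's inequality gives $H(y)\le\psi(H(x))$. \hfill$\square$

\bigskip
{\sc Proof of Theorem \ref{ThDyn}.}
Condition (A) holds by construction. In view of Theorem \ref{ThCond} it suffices to verify (\ref{dom}) on an event of probability at least $1-\gamma$.

Let $q<1/2$. If $H(Y_{n+1-k})>q$, then fewer than $k$ scores lie below $H^{-1}(q)$, whereas $nq$ are expected. By Hoeffding's inequality this has probability at most $\gamma/4$. The same bound holds for $H(Y_k)<1-q$. Outside of both events Lemma \ref{LemSpread} gives $\hat\sigma\ge\sigma$. For $q\ge1/2$ this inequality is trivial.

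Next let $b_m<\kappa n$ and $u_m=(Y_m-\theta)/\sigma$. If $n_0\Pb(u_m)>b_m$, then fewer than $m$ true scores exceed $\theta+\sigma\Pb^{-1}(b_m/n_0)$. Their number is binomial with mean $b_m$. Since $(b_m-m)^2\ge2b_mL$, Chernoff's inequality bounds the probability by
$$\exp\Big(-\frac{(b_m-m)^2}{2b_m}\Big)\le e^{-L}=\frac\gamma{4n}.$$
All anchors on both sides together contribute at most $\gamma/2$.

Let $A$ be the event that none of these exceptions occurs. On $A$ we have $n_0\Pb(u_m)\le b_m$, and $n_0\ge\kappa n$ implies $u_m\ge s_m$. For $d=y-Y_m>0$ we obtain from (\ref{haz})
$$n_0\Pb\Big(\frac{y-\theta}\sigma\Big)=n_0\Pb(u_m)\,\frac{\Pb(u_m+d/\sigma)}{\Pb(u_m)}
\le b_m\frac{\Pb(s_m+d/\hat\sigma)}{\Pb(s_m)}=v_m^+(y).$$
The left tail is symmetric. \hfill$\square$

\bigskip
We turn to Theorem \ref{ThOracle}. By invariance we assume $\theta=0$ and $\sigma=1$ from now on, and $n$ is large. Put
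$$\varepsilon=\frac{n_1\vee1}n,\qquad K=\log\frac1\varepsilon,\qquad \delta=\frac1n\sum_{j=1}^n(\mu_j^2\wedge1),$$
$$\rho_j(x)=\frac{\Pb(x-|\mu_j|)}{\Pb(x)},\qquad \rho(x)=\frac1n\sum_{j:\mu_j\ne0}\rho_j(x).$$
The derivative $(\log\rho_j)'(x)=h(x)-h(x-|\mu_j|)$ is non-negative and non-decreasing. Hence, $\rho_j$ is non-decreasing and log-convex, with $\rho_j(0)\le2$. Let
$$z_n=\Pb^{-1}\Big(\frac\beta{2n}\Big),\qquad t_n=\max\{x\in[0,z_n]:\rho(x)\le K\}.$$
Finally, let $r=|\mathcal O(\beta)|$. For $r\ge1$ the oracle rejects the hypotheses with $|Z_j|\ge t$, where $t=\Pb^{-1}(\beta r/(2n))\le z_n$.

\begin{lemma}\label{LemThreshold}
Let $n_1/n\to0$. Then the following statements hold.
\begin{itemize}
\item[(i)] For each fixed $t_0$ we have $P(r=0\mbox{ or }t_0\le t\le t_n)\to1$.
\item[(ii)] $\delta t_n^2\to0$.
\item[(iii)] $\rho((1-\eta)t_n)\to0$ for each fixed $0<\eta<1$.
\item[(iv)] There is a number $\bar\mu$ with $\bar\mu^2\le\delta$ and $\sup_x|H(x)-\Phi(x-\bar\mu)|\le2\delta$.
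\end{itemize}
\end{lemma}

{\sc Proof.}
Either $t_n=z_n$, or $K=\rho(t_n)\le\varepsilon/\Pb(t_n)$. In both cases $t_n\to\infty$.

(i) The Glivenko Cantelli theorem for the true $p_j^*$ gives $r\le n_1+\beta r+o_P(n)$. Thus, $r/n\to0$ in probability, which proves the lower bound. For the upper bound we may assume $t_n<z_n$. Then $M=\#\{j:|Z_j|\ge t_n\}$ has mean at least $Kn\Pb(t_n)\ge K\beta/2\to\infty$, and its variance is at most its mean. With probability tending to one we have
$$M\ge Kn\Pb(t_n)/2\ge2n\Pb(t_n)/\beta .$$
On this event $M$ oracle $p$-values are at most $\beta M/n$. Hence, $r\ge M$ and $t\le t_n$.

(ii) Let $w_j=(|\mu_j|\wedge1)t_n$. For $t_n\ge2$ we have $h\ge t_n/2$ on $[t_n-1,t_n]$, and (\ref{haz}) gives $\rho_j(t_n)\ge e^{w_j/2}$. From $w^2\le9e^{w/4}$ and the Cauchy Schwarz inequality we obtain
$$\delta t_n^2\le\frac9n\sum_{j:\mu_j\ne0}e^{w_j/4}\le9\sqrt{\varepsilon\rho(t_n)}\le9\sqrt{\varepsilon K}\to0 .$$

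(iii) Log-convexity gives $\rho_j((1-\eta)t_n)\le2^\eta\rho_j(t_n)^{1-\eta}$. By H\"older's inequality, $\rho((1-\eta)t_n)\le(2\varepsilon)^\eta K^{1-\eta}\to0$.

(iv) Put $\bar\mu=n^{-1}\sum_j\mu_j1\{|\mu_j|\le1\}$, so that $\bar\mu^2\le\delta$. Taylor's formula gives $|\Phi(x-\mu)-\Phi(x)+\mu\varphi(x)|\le\mu^2$. We apply it to $\bar\mu$ and to all $|\mu_j|\le1$, and we use $|\Phi(x-\mu_j)-\Phi(x)|\le1$ for the remaining indices. \hfill$\square$

\bigskip
{\sc Proof of Theorem \ref{ThOracle}.}
(a) On the event $A$ from the proof of Theorem \ref{ThDyn} we have $\hat p_i\ge(n_0/n)p_i^*$ for all $i$. Hence, $\mathcal D\subset\mathcal O(\alpha n/n_0)\subset\mathcal O(\beta')$ holds for large $n$ with probability at least $1-\alpha/n$.

For the other inclusion let $c=\log(2/\kappa)$ and fix $0<\eta\le1/4$ with
\begin{equation}\label{eta}
 (1+2\eta)e^{2c\eta}\beta<\alpha .
\end{equation}

(I) \emph{The scale.} Hoeffding's inequality shows that $H(Y_k)=3/4+O_P(n^{-1/2})$ and $H(Y_{n+1-k})=1/4+O_P(n^{-1/2})$. Put $Q=\Phi^{-1}(3/4)$. By Lemma \ref{LemThreshold}(iv) the two quartiles equal $\bar\mu\pm Q+O_P(\delta+n^{-1/2})$. Thus, $\hat\sigma=1+O_P(\delta+\sqrt{\log n/n})$. Since $t_n^2=O(\log n)$, Lemma \ref{LemThreshold}(ii) yields
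\begin{equation}\label{scale}
 |\hat\sigma-1|\,t_n(t_n+1)\to0\quad\mbox{in probability.}
\end{equation}

(II) \emph{The counts.} Let $N(x)=\#\{j:Z_j>x\}$. Uniformly in $0\le x\le(1-\eta)t_n$, Lemma \ref{LemThreshold}(iii) gives
$$E(N(x))\le n\Pb(x)(1+\rho(x))=(1+o(1))\,n\Pb(x).$$
In this range we also have $n\Pb(x)\ge n\Pb((1-\eta)z_n)=n^{1-(1-\eta)^2+o(1)}\ge n^\eta$. Consider the at most $n$ points of the range at which $n\Pb(x)$ is an integer. By Chernoff's inequality, $N(x)\le(1+\eta/2)n\Pb(x)$ holds at all of them with probability tending to one. Monotonicity between these points then gives
\begin{equation}\label{counts}
 N(x)+1\le(1+\eta)\,n\Pb(x)\quad\mbox{for all }1\le x\le(1-\eta)t_n .
\end{equation}
The same holds for the left tail.

(III) \emph{The anchor.} There is nothing to show for $r=0$. By Lemma \ref{LemThreshold}(i) we may assume $t_0\le t\le t_n$ for a large constant $t_0=t_0(\kappa)$, as well as (\ref{counts}). Let $Z_i\ge t$ and put
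$$x=(1-\eta)t,\qquad d=\eta t,\qquad m=N(x)+1 .$$
Then $m\ge2$ and $Y_m\le x$. Since $L=O(\log n)$ and $n\Pb(x)\ge n^\eta$, (\ref{counts}) implies $b_m\le(1+2\eta)n\Pb(x)$. In particular, $m\le k$ and $b_m<\kappa n$ hold when $t_0$ is large.

Define $s\le s_m$ by $\kappa\Pb(s)=(1+2\eta)\Pb(x)$. Then $0\le\int_s^xh\le c$. For large $t_0$ we have $\int_{t/2}^{x}h\ge t^2/8>c$, so that $s\ge t/2$ and $x-s\le2c/t$. Now (\ref{vm}) and (\ref{haz}) give
$$\frac{v_m^+(Z_i)}{n\Pb(t)}\le\frac{\kappa\Pb(s+d/\hat\sigma)}{\Pb(t)}
=(1+2\eta)\exp\Big(\int_x^{x+d}h-\int_s^{s+d/\hat\sigma}h\Big).$$
Because of $h'<1$ and $s+d\le t$, the exponent is at most
$$d(x-s)+d\,|\hat\sigma-1|\,h(t)\le2c\eta+|\hat\sigma-1|\,t_n(t_n+1).$$
Recall that $n\Pb(t)=\beta r/2$. By (\ref{eta}) and (\ref{scale}), with probability tending to one all scores $Z_i\ge t$ have $\hat p_i\le(\alpha-\gamma)r/n$. The same is true for all $Z_i\le-t$. These are $r$ hypotheses in total, and so the dynamic test rejects all of them.

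(b) By Lemma \ref{LemThreshold}(iv) the average distribution function of the $|Z_j|$ is
$$\Phi(x-\bar\mu)-\Phi(-x-\bar\mu)+O(\delta)=2\Phi(x)-1+O(\delta),$$
since the terms of first order in $\bar\mu$ cancel. As in (I) we get $S=Q+O_P(\delta+n^{-1/2})$. Hoeffding's inequality also gives $P(S_0<Q-\zeta)\le n^{-2}$ for a suitable $\zeta=O(\sqrt{\log n/n})$. Put $\delta'=(1-(Q-\zeta)/S)_+$. Then $\delta't_n(t_n+1)\to0$ in probability. By Lemma \ref{LemThreshold}(i) we may assume $S<t\le t_n$. For $|Z_i|\ge t$ we conclude
$$p_i\le2\Pb((1-\delta')t)+n^{-2}\le\frac{\beta r}n\,e^{\delta't_n(t_n+1)}+n^{-2}.$$
With probability tending to one this is at most $\alpha r/n$, and all $r$ hypotheses are rejected. \hfill$\square$

\bigskip
{\sc Proof of Theorem \ref{ThConv}.}
(a) Let $Z_1\sim N(n,1)$ and let all other scores be standard normal. This is an EN Model with $\theta=n$ in which only $\mathcal H_1$ is true. Therefore, the rejection set $\mathcal D$ of the test satisfies $P(\mathcal D=\{1\})\le\alpha$.

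The same distribution is an EN Model with $\theta=0$ in which only $\mathcal H_1$ is false. Here $P(1\in\mathcal O(\beta))\to1$. A false rejection forces $V/R\ge1/2$, and the FDR of $\mathcal O(\beta')$ is at most $\beta'$. Hence, $P(\mathcal O(\beta')\subset\{1\})\ge1-2\beta'$. Now (\ref{sandwich}) would imply $1-2\beta'\le\alpha$ for all $\beta'>\alpha$, which contradicts $\alpha<1/3$.

(b) The scores are i.i.d.\ $N(0,\tau^2)$. This is also their distribution when all hypotheses are true and $\sigma=\tau$, where the FDR is the probability of a rejection. This proves the second assertion. By (\ref{haz}) the binomial number of scores with $p_i^*\le\beta/n$ has mean
$$2n\Pb(z_n/\tau)\ge\beta\exp\big(z_n^2(1-\tau^{-2})/2\big)\to\infty,$$
which proves the first one. \hfill$\square$

\begin{thebibliography}{99}

\bibitem[Arias-Castro and Chen(2017)]{AC} Arias-Castro, E., Chen, S., 2017. Distribution-free multiple testing. Electron. J. Stat. 11, 1983--2001.

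\bibitem[Barber and Cand\`es(2015)]{BC} Barber, R.F., Cand\`es, E.J., 2015. Controlling the false discovery rate via knockoffs. Ann. Statist. 43, 2055--2085.

\bibitem[Bates et al.(2023)]{Bates} Bates, S., Cand\`es, E., Lei, L., Romano, Y., Sesia, M., 2023. Testing for outliers with conformal p-values. Ann. Statist. 51, 149--178.

\bibitem[Benjamini and Hochberg(1995)]{BH} Benjamini, Y., Hochberg, Y., 1995. Controlling the false discovery rate: a practical and powerful approach to multiple testing. J. R. Stat. Soc. B 57, 289--300.

\bibitem[Benjamini and Yekutieli(2001)]{BY} Benjamini, Y., Yekutieli, D., 2001. The control of the false discovery rate in multiple testing under dependency. Ann. Statist. 29, 1165--1188.

\bibitem[Berger and Boos(1994)]{BB} Berger, R.L., Boos, D.D., 1994. P values maximized over a confidence set for the nuisance parameter. J. Amer. Statist. Assoc. 89, 1012--1016.

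\bibitem[Cai and Jin(2010)]{CJ} Cai, T.T., Jin, J., 2010. Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. Ann. Statist. 38, 100--145.

\bibitem[Carpentier et al.(2021)]{CDRV} Carpentier, A., Delattre, S., Roquain, E., Verzelen, N., 2021. Estimating minimum effect with outlier selection. Ann. Statist. 49, 272--294.

\bibitem[Devlin and Roeder(1999)]{DR} Devlin, B., Roeder, K., 1999. Genomic control for association studies. Biometrics 55, 997--1004.

\bibitem[Efron(2004)]{Efron} Efron, B., 2004. Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. J. Amer. Statist. Assoc. 99, 96--104.

\bibitem[Heesen and Janssen(2014)]{HJ} Heesen, P., Janssen, A., 2014. Dynamic adaptive multiple tests with finite sample FDR control. arXiv:1410.6296.

\bibitem[Jin and Cai(2007)]{JC} Jin, J., Cai, T.T., 2007. Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. J. Amer. Statist. Assoc. 102, 495--506.

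\bibitem[Kotekal and Gao(2025)]{KG} Kotekal, S., Gao, C., 2025. Optimal estimation of the null distribution in large-scale inference. IEEE Trans. Inform. Theory 71.

\bibitem[Lenth(1989)]{Lenth} Lenth, R.V., 1989. Quick and easy analysis of unreplicated factorials. Technometrics 31, 469--473.

\bibitem[Roquain and Verzelen(2022)]{RV} Roquain, E., Verzelen, N., 2022. False discovery rate control with unknown null distribution: is it possible to mimic the oracle? Ann. Statist. 50, 1095--1123.

\bibitem[Sampford(1953)]{Sampford} Sampford, M.R., 1953. Some inequalities on Mill's ratio and related functions. Ann. Math. Statist. 24, 130--132.

\bibitem[Tripolski Kimel et al.(2008)]{TBS} Tripolski Kimel, M., Benjamini, Y., Steinberg, D.M., 2008. The false discovery rate for multiple testing in factorial experiments. Technometrics 50, 32--39.

\bibitem[Voss(1999)]{Voss} Voss, D.T., 1999. Analysis of orthogonal saturated designs. J. Statist. Plann. Inference 78, 111--130.

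\end{thebibliography}
\end{document}
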